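\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\clip}{\rho_{\mathrm{clip}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The limits of M-posteriors]{The limits of M-posteriors: duality and a fourth-root law for the contamination bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
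Generalized Bayesian methods seek robustness by replacing the log-likelihood with a sum of robust losses. We determine how much protection this can give. In any finite model, a loss that keeps the resulting M-posterior near the truth, for every contamination and every prior, exists if and only if a certain circulation of contaminated distributions does not. For Gaussian location in $\R^p$ with a small fraction $\eps$ of outliers, the smallest bias over all losses has order $\min\{\eps\sqrt p,\eps^{1/2}p^{1/4}\}$. For any fixed $\eps<1/2$ it is asymptotic to $(8p)^{1/4}b(\eps)^{1/2}$, where $b(\eps)$ is the maximum bias of the univariate median. No convexity, smoothness or invariance of the loss is assumed. Thus no loss delivers the dimension-free minimax rate, although the rate $\eps\sqrt p$ usually associated with M-estimation can be beaten. A clipped log-likelihood attains the optimal order in finite samples, while convex location losses cannot. We also give the corresponding limits for regression and scatter.
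\end{abstract}

\maketitle

\section{Introduction}

Much of modern robust Bayesian inference follows one recipe: choose a loss $\rho$ that is insensitive to outliers and multiply the prior by $\exp\{-\sum_i\rho(X_i,\theta)\}$ \citep{chernozhukov,bissiri}. The recipe includes density power posteriors \citep{ghosh}, maximum mean discrepancy posteriors \citep{cherief} and Bayesian data reweighting \citep{wang}. \citet{marusic} call these distributions M-posteriors and develop their robustness theory. They show that suitable losses give a bounded posterior influence function and a posterior breakdown point of $1/2$, the latter in every dimension. They name high-dimensional models among the main problems left open. Dimension-free breakdown points are also known for minimum divergence estimators \citep{roy}.

These criteria say that the damage done by a fraction $\eps$ of outliers is finite, but not how large it is. For a Gaussian mean in $\R^p$ the unavoidable error has order $\eps$ in every dimension, and Tukey's median attains it \citep{chen}. Bayes-like procedures with dimension-free contamination terms exist as well \citep{baraudbirge,baraud,khribch}. They compare each parameter with all of its competitors, so they are not M-posteriors. It is natural to ask whether a better loss would make such comparisons unnecessary.

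The known negative results cover particular classes of losses. \citet{maronna} bounded the breakdown point of monotone affine equivariant M-estimators. \citet{he} showed that locally linear estimators are not bias minimax in high dimensions. The spatial median has bias of order $\eps\sqrt p$ \citep{lai,diakonikolas}, and \citet{prasad} extended this to smooth convex radial losses in the limit $\eps\to0$. None of these results restricts a general nonconvex loss tuned to $p$ and $\eps$, and we will see that $\eps\sqrt p$ is not the general answer. To our knowledge, the best bias over all losses was not known, either for M-posteriors or for M-estimators. Our contributions are as follows.

\begin{enumerate}[(a)]
\item \textbf{\emph{Duality:}} for an arbitrary finite model we characterize the smallest bias that a loss can guarantee for all priors. General procedures are obstructed only by two parameters whose contamination neighborhoods meet. Losses face a larger family of obstructions, which we call circulations, and no others.
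\item \textbf{\emph{The fourth-root law:}} for Gaussian location we find the order of this bias, and its exact constant both for fixed $\eps$ and for $\eps\sqrt p\to0$. The lower bound holds for every loss. It is matched by a clipped log-likelihood, for which we prove a contraction bound under adversarial corruption.
\item \textbf{\emph{Fixed priors:}} for monotone radial losses the same law holds under every prior with full support, and hence for the classical maximum bias of M-estimators. Every coercive convex location loss, radial or not, has bias at least of order $\eps\sqrt p/\log p$.
\item \textbf{\emph{Regression and scatter:}} as $p\to\infty$, no regression equivariant loss improves on the order $\sqrt\eps$ of least quantile estimators, however it treats leverage. Every affine invariant loss for a covariance matrix can be made to rank at least as high as the truth a matrix that is wrong by a factor $e^{c\sqrt p}$ in some direction.
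\end{enumerate}

\section{Preliminaries and motivation}

\emph{Notation and statistical framework.} Let $\{P_\theta:\theta\in\Theta\}$ be a model on a measurable space $\mathcal X$, with a metric $d$ on $\Theta$. On $\R^p$ we use the Euclidean norm $|\cdot|$. Throughout,
\[
0<\eps<\tfrac12,\qquad \eta=\frac{\eps}{1-\eps},\qquad
\cU_\eps(\theta)=\{(1-\eps)P_\theta+\eps Q:\ Q\text{ a probability measure}\}.
\]
We write $Z$ for a standard Gaussian vector and $\Phi$ for the standard normal distribution function. The maximum bias of the univariate median is $b(\eps)=\Phi^{-1}\{(1+\eta)/2\}$ \citep{huber64}. The letters $c$ and $C$ denote positive universal constants.

\subsection{M-posteriors and their bias}

A \emph{loss} is any measurable $\rho:\mathcal X\times\Theta\to\R$ such that $\E_\theta|\rho(X,\theta')|$ is bounded on compact subsets of $\Theta\times\Theta$. It may depend on $p$ and $\eps$, and it absorbs any learning rate. Given a prior $\pi$, its M-posterior is
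\[
\pi_n^\rho(d\theta\mid X^n)\propto\exp\Big\{-\sum_{i=1}^n\rho(X_i,\theta)\Big\}\pi(d\theta).
\]
Put $D(x;\theta,\theta')=\rho(x,\theta')-\rho(x,\theta)$ and $K(\theta,\theta')=\E_\theta D(X;\theta,\theta')$.

\begin{definition}[Posterior bias]\label{def:bias}
We call $\theta'$ a \emph{rival} of $\theta$ if $\E_FD(X;\theta,\theta')\le0$ for some $F\in\cU_\eps(\theta)$. The \emph{posterior bias} of $\rho$ and the optimal bias are
\[
B(\rho,\eps)=\sup\{d(\theta,\theta'):\theta'\text{ is a rival of }\theta\},\qquad B^*(\eps)=\inf_\rho B(\rho,\eps).
\]
\end{definition}

\begin{lemma}\label{lem:rival}
The following are equivalent, and they imply $K(\theta,\theta')>0$.
\begin{enumerate}[(i)]
\item $\theta'$ is not a rival of $\theta$.
\item $K(\theta,\theta')+\eta D(x;\theta,\theta')>0$ for every $x\in\mathcal X$.
\item For i.i.d.\ data from any $F\in\cU_\eps(\theta)$, we have $\exp\{-\sum_{i\le n}D(X_i;\theta,\theta')\}\to0$ almost surely.
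\end{enumerate}
\end{lemma}

The quantity in (iii) converts prior odds into M-posterior odds. Hence $B(\rho,\eps)$ is the smallest radius within which the M-posterior concentrates for every contamination and every finitely supported prior that charges the truth. A lower bound on $B$ therefore excludes any contraction theorem that assumes only prior mass near the truth. It also matters for a fixed prior with a positive density. If $\E_FD<0$, then eventually every highest density credible set that covers $\theta$ also contains $\theta'$. Finally, any minimizer of $\E_F\rho(X,\cdot)$ is a rival of the truth, so $B$ bounds the classical maximum bias from above.

\begin{remark}\label{rem:digits}
If the loss may be tailored to one prior without restriction, the problem degenerates. Take sets $A_1,\dots,A_N$ and a fine grid of values $v\in[0,1]^N$. Reserve for each $v$ its own tiny cell of $\Theta$, next to the estimate that one wishes to report when $(F(A_j))_j\approx v$. Let $\rho(x,\theta)=\sum_j(\one_{A_j}(x)-v_j)^2$ on that cell and $\rho=N+1$ off the cells. This loss imitates the chosen estimator by hiding $v$ in the digits of $\theta$, a device familiar in elicitation \citep{frongillo}. Definition~\ref{def:bias} excludes it by asking for all priors. Section~\ref{sec:fixed} excludes it by restricting the shape of the loss.
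\end{remark}

\subsection{Motivating examples}

In the model $N(\theta,I_p)$, the spatial median, Huber and coordinatewise quantile losses are convex. The density power loss and the Gaussian kernel discrepancy both reduce to $-\exp(-\alpha|x-\theta|^2)$, up to constants. Gamma reweighting leads to a multiple of $\log(\lambda+|x-\theta|^2)$ \citep{marusic}. All of these are covered below. The loss that turns out to have the optimal order is
\begin{equation}\label{eq:clip}
\clip(x,\theta)=h_p(|x-\theta|^2),\qquad h_p(t)=\tfrac12\max\big\{-\sqrt p,\ \min\{t-p,\sqrt p\}\big\}.
\end{equation}
It is the negative log-likelihood, centered and clipped on both sides at the scale of its own fluctuations. \citet{rocke} introduced weights supported on a similar shell for S-estimation.

\section{Duality for arbitrary models}\label{sec:duality}

The benchmark for general procedures is the modulus
\[
\omega(\eps)=\sup\{d(\theta,\theta'):\cU_\eps(\theta)\cap\cU_\eps(\theta')\ne\emptyset\}
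\]
\citep{donoho,he}. Any parameter whose neighborhood contains the data distribution lies within $\omega(\eps)$ of the truth. When two neighborhoods are disjoint, a clipped likelihood ratio separates them \citep{huber65}. An M-posterior needs more, because all of its pairwise test statistics must be increments of a single function $\rho(x,\cdot)$. The next definition describes what can prevent this.

\begin{definition}[Circulation]
Let $E$ be a finite nonempty set of ordered pairs $e=(e^-,e^+)$ of distinct parameters. An \emph{$\eps$-circulation} on $E$ consists of probability weights $w_e$ and distributions $F_e\in\cU_\eps(e^-)$ with the following property. If $e$ is drawn from $w$ and then $X$ from $F_e$, the pairs $(X,e^-)$ and $(X,e^+)$ have the same law.
\end{definition}

\begin{theorem}\label{thm:duality}
Let $\Theta$ be finite and let $\mathcal X$ and the $P_\theta$ be arbitrary. For each $E$, exactly one of the following holds.
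\begin{enumerate}[(i)]
\item There is a loss for which $e^+$ is not a rival of $e^-$ for any $e\in E$.
\item There is an $\eps$-circulation on $E$.
\end{enumerate}
In case (i) the loss can be taken bounded. Consequently, $B^*(\eps)$ is the largest $r$ for which the pairs at distance at least $r$ carry an $\eps$-circulation, and is zero if there is no circulation.
\end{theorem}

Circulations on the two pairs $(\theta,\theta')$ and $(\theta',\theta)$ give back $\omega(\eps)$. In a larger circulation, each pair may be easy to test, yet one observation cannot tell the source of a random pair from its target. The condition is a relative of cyclical monotonicity in mechanism design \citep{rochet}. We show next that its effect grows with the dimension.

\section{Posterior bias in the location model}\label{sec:location}

In this section $P_\theta=N(\theta,I_p)$, for which $\omega(\eps)=2b(\eps)$ in every dimension. Define
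\[
\beta_p(\eps)=\min\{\eps\sqrt p,\ \eps^{1/2}p^{1/4}\}.
\]

\subsection{Arbitrary losses}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $p\ge3$.
\begin{enumerate}[(i)]
\item Every loss satisfies $B(\rho,\eps)\ge\beta_p(\eps)/2$.
\item If $\eps\le c$, then $B(\clip,\eps)\le C\beta_p(\eps)$. The same holds for the loss $\clip(x,\theta)+|x-\theta|$.
\item If $\eps$ is fixed and $p\to\infty$, then
\[
B^*(\eps)=(1+o(1))\,(8p)^{1/4}\,b(\eps)^{1/2}.
\]
This is attained by losses of the form $\one\{|x-\theta|>t\}$.
\item If $p\to\infty$ and $\eps\sqrt p\to0$, then $B^*(\eps)=(2+o(1))\,\eps\sqrt p$. This is attained by the loss $|x-\theta|$.
\end{enumerate}
\end{theorem}

As soon as $\eps\sqrt p\to\infty$, every loss has a rival whose distribution is asymptotically singular to the true one. In this sense a fraction of order $p^{-1/2}$ of outliers defeats every loss, even one whose posterior breakdown point is $1/2$. \citet{marusic} recommend losses for which $e^{-\rho}$ is integrable. The second loss in (ii) shows that this costs nothing in the order of the bias.

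To see where the exponent comes from, note that $|X-\theta|$ has spread of order one around $\sqrt p$. Moving $\theta$ by $r$ shifts this distribution by only about $r^2/(2\sqrt p)$, whereas it can change the distance to a well placed outlier by $r$. The outliers can undo the shift by transporting mass in steps of length $r$. For $Z\in\R^k$, put
\begin{gather*}
\tau_k(r)=\dtv(|Z|,|Z+re_1|),\qquad m_k(r)=\E|Z+re_1|-\E|Z|,\\
\gamma_k(r)=\tau_k(r)+m_k(r)/r+\min\{\tau_k(r),\P(|Z|<r)\}.
\end{gather*}
The last quantity bounds the mass that this transport requires.

\begin{proposition}\label{prop:key}
Let $p\ge3$ and $r>0$.
\begin{enumerate}[(i)]
\item If $\gamma_p(r)\le\eta$ and $|\theta-\theta'|=r$, there is $F\in\cU_\eps(\theta)$ under which $|X-\theta|$ and $|X-\theta'|$ have the same law.
\item If $\gamma_{p-1}(r)<\eta$, then for every loss some parameter has a rival at distance exactly $r$.
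\end{enumerate}
\end{proposition}

Part (i) applies to every criterion based on the distribution of the distances. This includes trimmed and S-type criteria, and radial losses with unknown scale or degrees of freedom. Matching two residual distributions is an idea from the minimax bias theory of regression \citep{martin,yohai}. Part (ii) removes all symmetry assumptions. Its proof spreads the pair over a large sphere, which is the dual form of building a circulation, and averages over rotations as in the Hunt--Stein argument. The scale $p^{1/4}$ is that of detecting a Gaussian mean from one observation \citep{ingster}.

\subsection{Fixed priors}\label{sec:fixed}

Say that a loss is \emph{displaced by $r$} if there is a point $x$ with the following property. For i.i.d.\ data from $(1-\eps)P_{\theta^*}+\eps\delta_x$ and for every prior with full support, the M-posterior probability of $\{|\theta-\theta^*|\le r\}$ tends to zero almost surely.

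\begin{theorem}\label{thm:fixed}
Let $p\ge2$.
\begin{enumerate}[(i)]
\item Let $\rho(x,\theta)=h(|x-\theta|)$ with $h$ continuous, nondecreasing and nonconstant. Then $\rho$ is displaced by $\beta_p(\eps)/3$. For fixed $\eps$ it is displaced by $(1-o(1))(8p)^{1/4}b(\eps)^{1/2}$ as $p\to\infty$, uniformly in $h$.
\item Let $\rho(x,\theta)=f(\theta-x)$ with $f$ convex and coercive. Then $\rho$ is displaced by $c\,\eps\sqrt p/\log p$.
\end{enumerate}
\end{theorem}

The proofs show that the minimizers of the population risk also lie outside these balls, so both statements apply to M-estimators. For fixed $\eps$ there are thus three levels of bias: $\sqrt p$ for convex losses (up to a logarithm), $p^{1/4}$ for the best losses, and a constant for general procedures.

\subsection{Finite sample guarantees}

The upper bound is attained with a sample size linear in $p$, even when the outliers are chosen after seeing the data.

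\begin{theorem}\label{thm:finite}
Let $X_1,\dots,X_n$ be i.i.d.\ $N(\theta^*,I_p)$, let $\rho=\clip$ and let $\delta\in(0,1)$. Suppose that $\eps\le c$, $n\ge Cp/\delta^2$ and
\[
C\big\{\beta_p(\eps)+\delta^{-1}\sqrt{p/n}\big\}\le r\le p^{1/4}.
\]
With probability at least $1-\delta$, every sample $Y^n$ that differs from $X^n$ in at most $\eps n$ positions and every prior $\pi$ satisfy
\[
\pi_n^\rho\big(|\theta-\theta^*|>r\mid Y^n\big)\le\frac{e^{-cnr^2}}{\pi(|\theta-\theta^*|\le cr)}.
\]
\end{theorem}

Under the usual prior mass condition, the M-posterior therefore contracts at the rate $\sqrt{p/n}+\beta_p(\eps)$.

\section{Regression and scatter}\label{sec:other}

\subsection{Linear regression}

Let $x\sim N(0,I_p)$ and $y=\langle x,\theta\rangle+\xi$, with $\xi\sim N(0,1)$ independent of $x$. Both $x$ and $y$ may be contaminated. Let $B^*_{\rm reg}(\eps)$ be the smallest posterior bias among losses $\rho_0(x,y-\langle x,\theta\rangle)$, where $\rho_0$ is arbitrary. Let $r_\eps$ solve $\dtv\{N(0,1),N(0,1+r^2)\}=\eta$. It has order $\sqrt\eps$ as $\eps\to0$.

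\begin{theorem}\label{thm:reg}
For $p\ge2$ we have $\min\{\eps\sqrt p,\sqrt\eps\}\le B^*_{\rm reg}(\eps)\le r_\eps$. For fixed $\eps$, $B^*_{\rm reg}(\eps)\to r_\eps$ as $p\to\infty$.
\end{theorem}

The number $r_\eps$ is the minimax bias found by \citet{martin} and \citet{yohai} for estimators that use only the residuals. Theorem~\ref{thm:reg} shows that in high dimensions no dependence of the loss on the covariates lowers the posterior bias below it. The modulus $\omega(\eps)$ has order $\eps$ in this model.

\subsection{Scatter}

Let $P_\Sigma=N(0,\Sigma)$. The losses invariant under volume preserving linear maps have the form $h(x^\top\Sigma^{-1}x,\det\Sigma)$.

\begin{theorem}\label{thm:scatter}
Fix $\eps$ and $0<a<\sqrt8\,b(\eps)$. For all sufficiently large $p$ and every loss of this form, $I_p$ has a rival with determinant one and largest eigenvalue $e^{a\sqrt p}$.
\end{theorem}

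By comparison, matrix depth has bias of order $\eps$ in operator norm \citep{chen}.

\section{Discussion}

The influence function and the breakdown point describe the two ends of the bias curve. Between them, we have found a limit that comes from summing losses over observations, and that no choice of loss removes. Dimension-free guarantees for all priors require a different construction, such as the competitor-based posteriors of \citet{baraud}. Within the class of M-posteriors, giving up convexity reduces the dependence on dimension from $\sqrt p$ to $p^{1/4}$.

Several questions remain. For one fixed prior, our lower bounds cover monotone radial losses and convex losses. We do not know whether the fourth-root law holds in that sense for every translation invariant loss. Remark~\ref{rem:digits} shows that some restriction is needed. We have not determined the constant when $\eps\sqrt p$ has order one, nor whether Theorem~\ref{thm:scatter} is sharp. Double sums, such as the Stein discrepancy of \citet{matsubara}, lie outside our framework. We make no claim about the cost of sampling from the M-posterior of \eqref{eq:clip}.

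\appendix

\section{Proofs of main results}

The auxiliary Lemmas~\ref{lem:transport}--\ref{lem:clip} are stated and proved in Appendix~\ref{app:lemmas}.

\subsection{Proofs of Section~\ref{sec:duality}}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Write $D_e(x)=D(x;e^-,e^+)$ and $K_e=K(e^-,e^+)$. For a family $(f_e)_{e\in E}$ put
\[
(\dv f)_\theta=\sum_{e^+=\theta}f_e-\sum_{e^-=\theta}f_e .
\]
The circulation property says that $\dv(w_eF_e)=0$. We will use the identity
\[
\sum_ef_e(x)D_e(x)=\sum_\theta\rho(x,\theta)(\dv f)_\theta(x).
\]

Suppose that (i) and (ii) both hold. Let $f_e$ be the density of $w_eF_e$ with respect to $\sum_ew_eF_e$. Then $\sum_ef_eD_e=0$ almost everywhere. Each $D_e$ is bounded below by Lemma~\ref{lem:rival}, so we may integrate term by term and get $\sum_ew_e\E_{F_e}D_e=0$. But every $\E_{F_e}D_e$ is positive, a contradiction.

Now suppose that (ii) fails. Let $\mu=\sum_\theta P_\theta$ and $p_\theta=dP_\theta/d\mu\le1$. Consider the convex set
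\[
\mathcal C=\Big\{\dv(w_ep_{e^-}+u_e):\ w\text{ a probability vector},\ u_e\ge0,\ \textstyle\int u_e\,d\mu\le\eta w_e\Big\}\subset L^1(\mu)^\Theta .
\]
When $w_e>0$, the normalized measure $(w_ep_{e^-}+u_e)\mu$ belongs to $\cU_\eps(e^-)$. So $0\in\mathcal C$ would give a circulation, with weights proportional to the total masses. Hence $0\notin\mathcal C$.

We claim that $0$ is not in the closure of $\mathcal C$ either. Otherwise there are $(w^k,u^k)$ whose divergences $\xi^k$ tend to zero in $L^1$. For each $x$, go through the finitely many directed cycles of $E$ in a fixed order, and subtract from $u^k(x)$ along each cycle its minimum on that cycle. This operation is measurable, decreases $u^k$, preserves the divergence and leaves an acyclic flow. In an acyclic flow, the value on $e$ is at most the net outflow from the set of vertices from which the flow reaches $e^-$. Therefore
\[
u_e^k\le\sum_\theta|(\dv u^k)_\theta|\le2+\sum_\theta|\xi_\theta^k| .
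\]
The $u^k$ are thus uniformly integrable. Along a subsequence $w^k$ converges and $u^k$ converges weakly in $L^1$. The limit shows that $0\in\mathcal C$, which proves the claim.

By the Hahn--Banach theorem there are bounded functions $\rho(\cdot,\theta)$ and $\alpha>0$ such that
\[
\sum_e\int D_e\,(w_ep_{e^-}+u_e)\,d\mu\ge\alpha
\]
for all admissible $(w,u)$. Put all the weight on one $e$, and let $u_e/\eta$ be an arbitrary probability density. This gives $K_e+\eta D_e(x)\ge\alpha$ for all $e$ and all $x$ outside a $\mu$-null set. On that set replace $\rho(x,\cdot)$ by $\rho(x_0,\cdot)$, where $x_0$ is a point outside it. Then (i) holds by Lemma~\ref{lem:rival}. The formula for $B^*$ follows by taking $E=\{(\theta,\theta'):d(\theta,\theta')\ge r\}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:location}}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\textbf{Part (i).} Let $A$ and $A'$ be the laws of $|Z|$ and $|Z+re_1|$, and let $\kappa$ be the measure of Lemma~\ref{lem:transport}. Join each pair $t<t'$ by the chain $t=t_0,\dots,t_N=t'$ of Lemma~\ref{lem:chain}, with $\ell=r$. In a fixed half-plane bounded by the line through $\theta$ and $\theta'$, there is a unique point $x_j$ with $|x_j-\theta|=t_{j+1}$ and $|x_j-\theta'|=t_j$. Let $u=\int\sum_{j<N}\delta_{x_j}\,d\kappa$. Its mass is at most $\gamma_p(r)\le\eta$.

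Under $u$, the distribution of $|x-\theta|$ minus that of $|x-\theta'|$ telescopes to $A'-A$. Under $P_\theta$ the same difference is $A-A'$. Take $F$ proportional to $P_\theta+u$.

\textbf{Part (ii).} Put $q=p-1$ and suppose that some loss has no rival at distance $r$. Let $S$ be the sphere of radius $L$ about the origin, with $L$ large. Call $(\theta,\theta')\in S^2$ an \emph{edge} if $|\theta-\theta'|=r$. Edges have a common geodesic length $\ell\in[r,2r]$. By Lemma~\ref{lem:rival}, every edge satisfies $K(\theta,\theta')>0$ and
\begin{equation}\label{eq:edge}
-K(\theta,\theta')/\eta<D(x;\theta,\theta')<K(\theta',\theta)/\eta\qquad\text{for all }x.
\end{equation}

\emph{Step 1: averaging.} Let $O$ be a uniformly distributed orthogonal matrix. The number $k=\E K(O\theta,O\theta')\in(0,\infty)$ is the same for all edges. Set $M=k/\eta$ and
\[
\bar D(x;\theta,\theta')=\E D(Ox;O\theta,O\theta').
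\]
By \eqref{eq:edge}, this is well defined on edges and $|\bar D|\le M$ there. Two points of $S$ at geodesic distance $t$ are joined by at most $2+t/r$ edges: follow the geodesic, and cover the remainder by two edges. Hence $\bar D$ is defined on all pairs of $S$, and it is additive along paths.

For $x\ne0$, let $x^*=Lx/|x|$ and let $t(x,\theta)$ be the geodesic distance from $x^*$ to $\theta$. By rotation invariance, $\bar D(x;x^*,\theta)=g(|x|-L,t(x,\theta))$ for a measurable function $g$. We set $g(s,\cdot)=0$ for $s\le-L$. Then
\begin{equation}\label{eq:growth}
\bar D(x;\theta,\theta')=g(|x|-L,t(x,\theta'))-g(|x|-L,t(x,\theta)),\qquad|g(s,t)|\le M(2+t/r).
\end{equation}
Fix $T\ge2r$. For large $L$, any $t,t'\le T$ with $|t-t'|\le\ell\le t+t'$ are the distances from $x^*$ to the two ends of some edge, since $S$ contains a two-dimensional sphere. For such a pair, $|g(s,t')-g(s,t)|\le M$. Lemma~\ref{lem:chain} now gives
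\begin{equation}\label{eq:step}
g(s,t'\wedge T)-g(s,t\wedge T)\le M\big(1+(t'-t)/r+\one\{t<r\}\big)\qquad\text{for }0\le t<t'.
\end{equation}

\emph{Step 2: flattening the sphere.} Take $\theta=Le_p$ and an edge $(\theta,\theta')$ such that $\Delta_L=\theta'-\theta\to re_1$ as $L\to\infty$. Fubini's theorem and rotation invariance of the model give $k=\E_\theta\bar D(X;\theta,\theta')$. A reflection exchanges $\theta$ and $\theta'$, so
\[
k=\E_{\theta'}\,g(|X|-L,t(X,\theta))-\E_\theta\,g(|X|-L,t(X,\theta)).
\]
Let $v_L(z)\in\R^q$ be the geodesic normal coordinates of $(\theta+z)^*$ at $\theta$, so that $|v_L(z)|=t(\theta+z,\theta)$. Put $\Psi_L(z)=(v_L(z),|\theta+z|-L)$ and $G(v,s)=g(s,|v|)$. Then
\[
k=\E G(\Psi_L(Z+\Delta_L))-\E G(\Psi_L(Z)).
\]
We have $\Psi_L(z)=L\Psi_1(z/L)$, where $\Psi_1$ is smooth near $0$, vanishes there and has derivative $I_p$ there. So $\Psi_L$ tends to the identity in $C^1$ on compact sets. By a change of variables and Scheff\'e's lemma, $\Psi_L(Z)$ and $\Psi_L(Z+\Delta_L)$ converge in total variation to $Z$ and $Z+re_1$.

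Moreover $|v_L(z)|\le\pi|z|$. Indeed, the angle between $\theta$ and $\theta+z$ is at most $\arcsin(|z|/L)$ if $|z|<L$, and at most $\pi$ otherwise. By \eqref{eq:growth}, replacing $|v|$ by $|v|\wedge T$ in $G$ therefore changes $k$ by at most $M\delta_T$, where $\delta_T$ does not depend on $L$ and tends to zero as $T\to\infty$. The truncated function is bounded by $M(2+T/r)$. Writing $Z=(Z',Z_p)$, we obtain for fixed $T$ and $L\to\infty$
\[
k\le\E\big[g(Z_p,|Z'+re_1|\wedge T)-g(Z_p,|Z'|\wedge T)\big]+M(\delta_T+o(1)).
\]

\emph{Step 3: transport.} Condition on $Z_p$ and integrate \eqref{eq:step} against the measure $\kappa$ of Lemma~\ref{lem:transport} for the laws of $|Z'|$ and $|Z'+re_1|$. The last expectation is then at most $M\gamma_q(r)$. Divide by $M=k/\eta$, and let first $L$ and then $T$ tend to infinity. This gives $\eta\le\gamma_q(r)$, contrary to the assumption.
\end{proof}

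\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=p-1$. By Lemma~\ref{lem:chi},
\begin{equation}\label{eq:gamma}
\gamma_q(r)\le\frac{r^2}{\sqrt{\pi q}}+\frac r{2\sqrt q}.
\end{equation}

(i) For $r=\beta_p(\eps)/2$ we have $r^2\le\eps\sqrt p/4$ and $r\le\eps\sqrt p/2$. Since $p/q\le3/2$, the right side of \eqref{eq:gamma} is less than $\eps$. Apply Proposition~\ref{prop:key}(ii).

(ii) By Lemmas~\ref{lem:rival} and~\ref{lem:clip}, a rival at distance $s$ requires
\[
c_0\min\{s^2,\sqrt p\}\le\eta\min\{\sqrt p,\sqrt{2p}\,s\}.
\]
If $\eta<c_0$, this forces $s^2\le\sqrt p$, and then $s\le C\beta_p(\eps)$. Now add $|x-\theta|$ to the loss. For $s\le\sqrt p$, this increases $K$ and at most doubles the bound on $|D|$, so the same argument applies. For $s>\sqrt p$, we have $K\ge m_p(s)\ge s/(2\sqrt3)$ and $|D|\le2s$, so there is no rival when $\eta$ is small.

(iii) Let $r^2=a\sqrt p$. By Lemma~\ref{lem:chi}, both $\tau_p(r)$ and $\gamma_q(r)$ tend to $2\Phi(a/\sqrt8)-1$. This limit equals $\eta$ exactly when $a=\sqrt8\,b(\eps)$. For smaller $a$, Proposition~\ref{prop:key}(ii) gives $B^*\ge r$ for large $p$. For larger $a$, take $\rho=\one\{|x-\theta|>t\}$, where $t$ is the point at which the densities of $|Z|$ and $|Z+re_1|$ cross. At any distance $s\ge r$ we have $K\ge\tau_p(r)>\eta$ for large $p$, while $D\ge-1$. So there is no rival at such a distance.

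(iv) For $r=2a\eps\sqrt p$ with $a<1$, the right side of \eqref{eq:gamma} is $(a+o(1))\eps$. This gives the lower bound. For $\rho=|x-\theta|$, a rival at distance $s>0$ requires $m_p(s)\le\eta s$. By Lemma~\ref{lem:chi}, this implies $s^2\le4\eta^2(p+1)/(1-4\eta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\theta^*=0$, and write $R(\theta)=\E\rho(Z,\theta)$ and $L_x(\theta)=R(\theta)+\eta\rho(x,\theta)$. In both parts the loss is continuous and bounded below, and its maximum over a cube of parameters is attained at a vertex. The uniform law of large numbers therefore holds on compact sets. Suppose that
\begin{equation}\label{eq:displaced}
\inf_{|\theta|\le r}L_x(\theta)>\inf_{\theta\in\R^p}L_x(\theta).
\end{equation}
Then $L_x$ is smaller by a fixed margin on some open ball. The posterior odds of $\{|\theta|\le r\}$ against that ball tend to zero almost surely. So it suffices to find $x$ satisfying \eqref{eq:displaced}.

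\textbf{Part (i).} Let $w>0$ and $s=r+w$, and suppose that
\begin{equation}\label{eq:mono}
\tau_p(s)+m_p(s)/w<\eta.
\end{equation}
Let $M=\sup_{t\ge0}\{h(t+w)-h(t)\}\in(0,\infty]$. By monotonicity, $h(t')-h(t)\le M\{1+(t'-t)/w\}$ for $t<t'$. Lemma~\ref{lem:transport} and \eqref{eq:mono} give $R(se_1)-R(0)<\eta M$. Choose $t$ with $\eta\{h(t+w)-h(t)\}>R(se_1)-R(0)$, and put $x=(t+s)e_1$. For $|\theta|\le r$ we have $R(\theta)\ge R(0)$ and $|x-\theta|\ge t+w$. Hence
\[
L_x(\theta)\ge R(0)+\eta h(t+w)>R(se_1)+\eta h(t)=L_x(se_1),
\]
which proves \eqref{eq:displaced}. By Lemma~\ref{lem:chi}, \eqref{eq:mono} holds for $w=r=\beta_p(\eps)/3$. For large $p$ it also holds with $w=p^{1/8}$ and $r^2=a\sqrt p$, whenever $a<\sqrt8\,b(\eps)$.

\textbf{Part (ii).} Here $R(\theta)=\E f(\theta+Z)$ is smooth and coercive. It is also strictly convex. Indeed, if $R$ were affine on a segment, then $f$ would be affine on all translates of that segment and hence on whole lines, contradicting coercivity. So $L_x$ has a unique minimizer $\theta_x$. Suppose that \eqref{eq:displaced} fails for every $x$, so that $|\theta_x|\le r$ for all $x$.

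Let $\Gamma$ be the domain of the convex conjugate of $f$. It is convex and, by coercivity, contains $0$ in its interior. It contains every subgradient of $f$, and each of its interior points is a subgradient. Take $v\in\partial f(u)$. Let $\theta_1$ minimize $R(\theta)+\eta\langle v,\theta\rangle$ over $|\theta|\le2r$, and put $x=\theta_1-u$. We have
\[
f(\theta-x)\ge f(u)+\langle v,\theta-\theta_1\rangle,
\]
with equality at $\theta_1$. So $\theta_1$ also minimizes $L_x$ over that ball, and $\theta_1=\theta_x$. In particular $\theta_1$ is an interior point of the ball, and $\nabla R(\theta_1)=-\eta v$. We have shown that
\[
-\eta\operatorname{int}\Gamma\subset\nabla R(\{|\theta|\le2r\}).
\]
Thus $\Gamma$ is bounded and $f$ is Lipschitz. Write $H(\theta)=\nabla^2R(\theta)=\E[\nabla f(\theta+Z)Z^\top]$, and let $\vrad$ denote the radius of the Euclidean ball with the same volume as a given set. The area formula gives
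\begin{equation}\label{eq:volume}
\eta\vrad(\Gamma)\le2r\sup_\theta\{\det H(\theta)\}^{1/p}.
\end{equation}

Let $\Gamma_0$ be the closure of $\Gamma-\Gamma$. It is a symmetric convex body containing $\Gamma$, and $\vol\Gamma_0\le4^p\vol\Gamma$ by the inequality of \citet{rogers}. We use the reverse Urysohn inequality (\citealp{figiel,pisier}; see \citealp[Ch.~6]{artstein}). It states that for every symmetric convex body $\Gamma_0\subset\R^p$ there is a matrix $T$ with $\det T=1$ and
\[
\E\sup_{v\in\Gamma_0}\langle Tv,Z\rangle\le C\sqrt p\,(\log p)\vrad(\Gamma_0).
\]
Given $\theta$, choose an orthogonal $U$ such that $UTH(\theta)$ is symmetric and positive semidefinite. The arithmetic-geometric mean inequality yields
\[
\{\det H(\theta)\}^{1/p}\le\frac{\operatorname{tr}UTH(\theta)}p=\frac{\E\langle T\nabla f(\theta+Z),U^\top Z\rangle}p\le\frac{4C\log p}{\sqrt p}\vrad(\Gamma).
\]
With \eqref{eq:volume} this gives $r\ge\eta\sqrt p/(8C\log p)$. For any smaller $r$, \eqref{eq:displaced} holds for some $x$.
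\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $\theta^*=0$. Let $\ell_X(\theta)=n^{-1}\sum_iD(X_i;0,\theta)$, define $\ell_Y$ in the same way, and put
\[
W(s)=\sup_{|\theta|\le s}|\ell_X(\theta)-K(0,\theta)|,\qquad v(s)=\min\{s^2,\sqrt p\}.
\]
We can write $D(X_i;0,\theta)=\varphi_i(|\theta|^2-2\langle X_i,\theta\rangle)$, where $\varphi_i$ is $\frac12$-Lipschitz and $\varphi_i(0)=0$. Symmetrization and the contraction inequality \citep[Theorem~4.12]{ledoux} give
\[
\E W(s)\le C\big(s^2/\sqrt n+s\sqrt{p/n}\big)\le Cs\sqrt{p/n}\qquad\text{for }s\le2\sqrt p.
\]
Up to an additive constant, $\clip(\cdot,\theta)/\sqrt p$ is an average of indicators of complements of balls. Balls form a class of VC dimension $p+1$, and a class of VC dimension $V$ satisfies $\E\sup|P_n-P|\le C\sqrt{V/n}$ \citep[Section~8.3]{vershynin}. Hence $\E W(\infty)\le C\sqrt p\sqrt{p/n}$.

With $c_0$ from Lemma~\ref{lem:clip}, consider the event that $W(\infty)\le c_0\sqrt p/8$ and that $W(s)\le c_0s^2/32$ for all $s=2^jr\le2p^{1/4}$, $j\ge0$. By Markov's inequality, it fails with probability at most $C(1+1/r)\sqrt{p/n}$. This is at most $\delta$ when the constant in the theorem is large enough. On this event,
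\[
|\ell_X(\theta)-K(0,\theta)|\le\tfrac18c_0\,v(|\theta|\vee r)\qquad\text{for all }\theta.
\]
By Lemma~\ref{lem:clip}, we also have, deterministically,
\[
|\ell_Y(\theta)-\ell_X(\theta)|\le2\eps\min\{\sqrt p,\sqrt{2p}\,|\theta|\}\le\tfrac18c_0\,v(|\theta|\vee r).
\]
The last inequality uses $\eps\le c$ and $r\ge C\beta_p(\eps)$.

Since $v(r)=r^2$, the bounds on $K$ in Lemma~\ref{lem:clip} now give $\ell_Y\ge\frac34c_0r^2$ on $\{|\theta|>r\}$ and $\ell_Y\le\frac38c_0r^2$ on $\{|\theta|\le\sqrt{c_0}\,r/2\}$. Use the first bound in the numerator of the posterior probability and the second in its denominator.
\end{proof}

\subsection{Proofs of Section~\ref{sec:other}}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For the upper bound, take $\rho_0(x,u)=\one\{|u|>t\}$, where $t>0$ is the point at which the densities of $N(0,1)$ and $N(0,1+r_\eps^2)$ cross. At any distance greater than $r_\eps$ we have $K>\eta$ and $D\ge-1$, so there is no rival.

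For the lower bound, suppose that $0$ has no rival at distance $r$. For $|\Delta|=r$, Lemma~\ref{lem:rival} gives $K(0,\Delta)>0$ and
\[
\rho_0(x,u)-\rho_0(x,u-\langle x,\Delta\rangle)<K(0,\Delta)/\eta\qquad\text{for all }x,u.
\]
Let $O$ be a uniform orthogonal matrix, $k=\E K(0,O\Delta)$ and $M=k/\eta$. As $\Delta$ varies, $\langle x,\Delta\rangle$ takes every value in $[-ra,ra]$, where $a=|x|$. Apply the last display to $(Ox,O\Delta)$ and to $(Ox,-O\Delta)$, and chain such steps. This shows that $g(a,u)=\E[\rho_0(Ox,u)-\rho_0(Ox,0)]$ is well defined for $a>0$, and that
\[
|g(a,u')-g(a,u)|\le M\{1+|u'-u|/(ra)\}.
\]
Moreover $k=\E[g(|x|,\xi-\langle x,\Delta\rangle)-g(|x|,\xi)]$. Given $|x|=a$, we have $\langle x,\Delta\rangle=ra\zeta$, where $\zeta$ is a coordinate of a uniform unit vector. Both residuals have symmetric conditional laws, so we may replace $g(a,\cdot)$ by its even part.

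The density ratio of $|\xi-ra\zeta|$ to $|\xi|$ at $t$ is $\E[\cosh(tra\zeta)e^{-r^2a^2\zeta^2/2}]$, which increases in $t$. So Lemma~\ref{lem:transport} applies. Let $\tau(a)$ and $m(a)$ be its two constants. Lemma~\ref{lem:chi} in dimension one, applied conditionally on $\zeta$, gives $\tau(a)\le r^2a^2/(2\sqrt\pi\,p)$ and $m(a)\le r^2a^2/(2p)$. Dividing the resulting bound on $k$ by $M$, we obtain
\[
\eta\le\E\tau(|x|)+\frac r{2\sqrt p}\le\frac{r^2}{2\sqrt\pi}+\frac r{2\sqrt p}.
\]
This is false for $r=\min\{\eps\sqrt p,\sqrt\eps\}$, which proves the lower bound.

Finally fix $r<r_\eps$ and let $p\to\infty$. If $a/\sqrt p\to1$, then $ra\zeta$ converges in law to $N(0,r^2)$. By Lemma~\ref{lem:transport}(i) and bounded convergence, $\E\tau(|x|)\to\dtv\{N(0,1),N(0,1+r^2)\}<\eta$. So the first inequality of the last display fails for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
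Let $q=p-1$, $\lambda=a\sqrt p$ and $\Sigma=\operatorname{diag}(e^\lambda,e^{-\lambda/q},\dots,e^{-\lambda/q})$. Abbreviate $h(t)=h(t,1)$. Suppose that $\Sigma$ is not a rival of $I_p$, and put $M=K(I_p,\Sigma)/\eta>0$. Whenever $0<e^{-\lambda}t'\le t\le t'$, there is $x$ with $|x|^2=t'$ and $x^\top\Sigma^{-1}x=t$. Lemma~\ref{lem:rival} then gives $h(t')-h(t)<M$. By chaining,
\[
h(t')-h(t)\le M\{1+\lambda^{-1}\log(t'/t)\}\qquad\text{for }0<t<t'.
\]

Let $S=|Z|^2$ and $S'=Z^\top\Sigma^{-1}Z$. Then $S'=SW$, where $W\in[e^{-\lambda},e^{\lambda/q}]$ is independent of $S$. The density ratio of $S'$ to $S$ at $t$ is
\[
\E\big[W^{-p/2}\exp\{t(1-1/W)/2\}\big].
\]
It is convex in $t$. At $t=0$ it equals $\E W^{-p/2}=(\det\Sigma)^{1/2}=1$, as one sees by computing $\int e^{-x^\top\Sigma^{-1}x/2}dx$ in polar coordinates. Hence the ratio is at most one up to some point and at least one afterwards.

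Apply Lemma~\ref{lem:transport} to $\log S$ and $\log S'$. Their means differ by $\E\log W\le\lambda/q$, so
\[
\eta\le\dtv(S,S')+1/q .
\]
As $p\to\infty$, $(S-p)/\sqrt{2p}$ and $(S'-p)/\sqrt{2p}$ converge in law to $N(0,1)$ and $N(a/\sqrt2,1)$. By Lemma~\ref{lem:transport}(i), $\dtv(S,S')\to2\Phi(a/\sqrt8)-1<\eta$. This is a contradiction for all large $p$, and the threshold does not depend on $h$.
\end{proof}

\section{Supporting lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rival}]
Taking $Q=\delta_x$ shows that (i) implies (ii). Under (ii), $D$ is bounded below and $\E_FD\in(0,\infty]$ for every $F\in\cU_\eps(\theta)$. This gives (i), and also (iii) by the strong law of large numbers. If (ii) fails at $x$, then under $(1-\eps)P_\theta+\eps\delta_x$ the partial sums of $D$ form a random walk with integrable steps and nonpositive mean. Almost surely such a walk does not tend to $+\infty$, so (iii) fails. Integrating (ii) against $P_\theta$ gives $K>0$.
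\end{proof}

\begin{lemma}\label{lem:transport}
Let $A\ne A'$ be laws on $\R$ with finite means and densities $f$ and $f'$. Suppose that $f'\le f$ to the left of some point and $f'\ge f$ to its right. Let $\tau=\dtv(A,A')$ and $m=\int t\,d(A'-A)$.
\begin{enumerate}[(i)]
\item $\tau=\sup_t\{A(-\infty,t]-A'(-\infty,t]\}$.
\item There is a measure $\kappa$ of mass $\tau$ on $\{(t,t'):t<t'\}$ whose first marginal is at most $A$, and whose second marginal minus its first is $A'-A$. In particular $\int(t'-t)\,d\kappa=m$.
\item If $g$ is integrable under both laws and $g(t')-g(t)\le M\{1+(t'-t)/w\}$ for all $t<t'$, then $\int g\,d(A'-A)\le M(\tau+m/w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum in (i) is attained at the crossing point. For (ii), let $\kappa$ have density $\tau^{-1}(f-f')_+(t)\,(f'-f)_+(t')$. For (iii), integrate the assumed inequality against $\kappa$.
\end{proof}

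\begin{lemma}\label{lem:chi}
For $Z\in\R^k$ and $r>0$, the density ratio of $|Z+re_1|$ to $|Z|$ is increasing, and the law of $|Z+re_1|$ is stochastically increasing in $r$. Moreover
\[
\tau_k(r)\le\frac{r^2}{2\sqrt{\pi k}},\qquad\frac{r^2}{2\sqrt{k+1+r^2}}\le m_k(r)\le\frac{r^2}{2\sqrt k}.
\]
If $k\to\infty$ and $r^2/\sqrt k\to a\in(0,\infty)$, then $\tau_k(r)$ and $\gamma_k(r)$ tend to $2\Phi(a/\sqrt8)-1$.
\end{lemma}

\begin{proof}
The variable $|Z+re_1|^2$ has the law of $\chi^2_{k+2J}$, where $J$ is Poisson with mean $r^2/2$. This gives the stochastic ordering. It also shows that the density ratio is a power series with positive coefficients.

Let $F_j$ and $f_j$ be the distribution function and density of $\chi_j^2$. Then $F_j-F_{j+2}=2f_{j+2}$, and $f_j$ and $f_{j+2}$ cross at $j$. By Stirling's lower bound,
\[
\dtv(\chi_j^2,\chi_{j+2}^2)=2f_{j+2}(j)=\frac{(j/2)^{j/2}e^{-j/2}}{\Gamma(j/2+1)}\le\frac1{\sqrt{\pi j}}.
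\]
Hence $\tau_k(r)\le\E J/\sqrt{\pi k}$.

The means $\mu_j=\E\chi_j$ satisfy $\mu_j\mu_{j+1}=j$ and $\mu_j\le\sqrt j$. It follows that $\mu_{j+2}-\mu_j=\mu_j/j=1/\mu_{j+1}$ lies between $(j+1)^{-1/2}$ and $j^{-1/2}$. So $m_k(r)\le\E J/\sqrt k$. By Jensen's inequality,
\[
m_k(r)\ge\E\frac{J\,\one\{J\ge1\}}{\sqrt{k+2J-1}}=\frac{r^2}2\,\E\frac1{\sqrt{k+2J+1}}\ge\frac{r^2}{2\sqrt{k+1+r^2}}.
\]
In the stated limit, $(|Z+re_1|^2-k)/\sqrt{2k}$ converges in law to $N(a/\sqrt2,1)$, and Lemma~\ref{lem:transport}(i) gives the limit of $\tau_k(r)$. The other two terms of $\gamma_k(r)$ vanish because $r=o(\sqrt k)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\ell\in[r,2r]$, and call $(u,u')$ a step if $|u-u'|\le\ell\le u+u'$. Any $0\le t<t'$ can be joined by at most $1+(t'-t)/r+\one\{t<r\}$ steps within $[0,t'\vee\ell]$. The chain can be chosen measurably in $(t,t')$.
\end{lemma}

\begin{proof}
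If $t\ge r$, divide $[t,t']$ into $\lceil(t'-t)/r\rceil$ equal parts. If $t<r$, first step from $t$ to $\ell$. If $t'\le\ell$, one more step reaches $t'$. Otherwise apply the first case to $[\ell,t']$.
\end{proof}

\begin{lemma}\label{lem:clip}
There is a universal $c_0\in(0,1/2]$ such that, for $\rho=\clip$ and $s=|\theta-\theta'|$,
\[
|D(x;\theta,\theta')|\le\min\{\sqrt p,\sqrt{2p}\,s\},\qquad c_0\min\{s^2,\sqrt p\}\le K(\theta,\theta')\le s^2/2 .
\]
\end{lemma}

\begin{proof}
The range of $h_p$ has length at most $\sqrt p$. The gradient of $h_p(|z|^2)$ is $z\one\{||z|^2-p|<\sqrt p\}$ almost everywhere, and has norm at most $\sqrt{2p}$. This proves the first bound.

Put $\lambda=s^2$, and let $\chi^2_j(\lambda)$ denote a noncentral chi-squared variable. The Poisson representation and the identity $F_j-F_{j+2}=2f_{j+2}$ give
\[
\frac{dK}{d\lambda}=\E h_p'(\chi^2_{p+2}(\lambda))=\tfrac12\P\big(|\chi^2_{p+2}(\lambda)-p|<\sqrt p\big)\in(0,\tfrac12].
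\]
For each $p$ this is continuous in $\lambda$. If $p\to\infty$ and $\lambda/\sqrt p\to a\in[0,1]$, it tends to $\frac12\P(|N(a,2)|<1)>0$. So it is bounded below by some $c_0>0$ for all $p$ and all $\lambda\le\sqrt p$. Integrating in $\lambda$ finishes the proof.
\end{proof}

\end{document}
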